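\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A constrained Hausdorff--Young inequality]{Stability for a constrained Hausdorff--Young inequality: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
How large can $\|\widehat u\|_q$ be if $|u|\le 1$ and $u$ vanishes off a set of measure one? For $q$ near an even integer $m\ge4$, Maldague found the maximizers and proved a sharp stability estimate. We give a short proof of this theorem by showing that the deficit at $q$ is always comparable to the deficit at $m$.
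\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\widehat u(\xi)=\int_{\R^d}e^{-2\pi i x\cdot\xi}u(x)\,dx$, let $2<q<\infty$, and let $p$ be the conjugate exponent. The best constant in the Hausdorff--Young inequality is due to Beckner \cite{beckner}, and Lieb \cite{lieb} showed that only Gaussians attain it. Christ \cite{christsets} asked what replaces the Gaussians when $u$ must be, or must be dominated by, an indicator function. The corresponding constants are
\[
\mathbf A_{q,d}=\sup_E\frac{\|\widehat{1_E}\|_q}{|E|^{1/p}},\qquad
\mathbf B_{q,d}=\sup_E\sup_{|u|\le 1_E}\frac{\|\widehat u\|_q}{|E|^{1/p}},
\]
where $0<|E|<\infty$. All sets and functions in this paper are measurable. For $q$ near $4,6,8,\dots$, Christ proved that ellipsoids are the maximizers of the first problem, with a quadratic stability estimate \cite[Theorem 2.6]{christsets}. This does not settle the second problem, because replacing $u$ by $|u|$ can decrease $\|\widehat u\|_q$ when $q$ is not even \cite{boas}. The second problem was solved for exponents near even integers by Maldague \cite{maldague}.

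To state the result, let $\mathfrak E$ be the family of ellipsoids and $\mathfrak L$ the space of real affine functions on $\R^d$, and put
\[
\dist(E,\mathfrak E)=\inf_{\mathcal E\in\mathfrak E,\ |\mathcal E|=|E|}\frac{|E\Delta\mathcal E|}{|E|},\qquad
\dist_E(e^{ig},\mathfrak L)=\inf_{L\in\mathfrak L}\|e^{ig}-e^{iL}\|_{L^2(E)}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{maldague}}]\label{main}
Let $d\ge1$ and let $m\ge4$ be an even integer. There are $\delta,c>0$, depending only on $d$ and $m$, with the following property. Suppose that $|q-m|\le\delta$, that $0<|E|<\infty$, and that $u=fe^{ig}1_E$ with $f,g$ real and $0\le f\le1$.
\begin{enumerate}
\item[(i)] The equality $\|\widehat u\|_q=\mathbf B_{q,d}|E|^{1/p}$ holds if and only if $u=e^{iL}1_{\mathcal E}$ a.e.\ for some $L\in\mathfrak L$ and some $\mathcal E\in\mathfrak E$ with $|\mathcal E|=|E|$. In particular, $\mathbf B_{q,d}=\mathbf A_{q,d}$.
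\item[(ii)] If $|E|=1$, then
\begin{equation}\label{stability}
\|\widehat u\|_q^q\le\mathbf B_{q,d}^q-c\left[\|f-1\|_{L^1(E)}+\dist_E(e^{ig},\mathfrak L)^2+\dist(E,\mathfrak E)^2\right].
\end{equation}
\end{enumerate}
\end{theorem}

The condition $|\mathcal E|=|E|$ in (i) is implicit in \cite{maldague}. The proof given there takes Christ's theorem on sets, for all $q$ near $m$, as known. It reduces to near-extremizers by equicontinuity in $q$ and a theorem on approximate characters. It then establishes a spectral gap for the second variation in $g$, and treats three cases according to whether the modulus, the support, or the phase varies most.

Our proof needs none of these steps. Apart from classical facts, it uses one result, Christ's sharpened Riesz--Sobolev inequality. This is a substantial theorem, which we do not reprove, but it concerns only the convolution of indicator functions. The passage to moduli, phases and non-even exponents is carried out in full below, so Christ's theorem on sets for $q$ near $m$ is recovered rather than assumed.

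Throughout, $\B$ is the ball \emph{of measure one} centered at the origin, and $\star$ denotes symmetric decreasing rearrangement.

\begin{theorem}[Christ \cite{christRS}]\label{RS}
For $d\ge1$ and $0<\theta\le1$ there is $c=c(d,\theta)>0$ such that, whenever $|E|=1$ and $\theta\le|A|\le1$,
\[
\int_A1_E*1_E\le\int_{A^\star}1_\B*1_\B-c\,\dist(E,\mathfrak E)^2.
\]
\end{theorem}

This is \cite[Theorem 1]{christRS} for the triple $(E,E,A)$. In the terminology of that paper, the triple is $\frac12\theta^{1/d}$-strictly admissible, and its distance from the extremizing triples is at least $\dist(E,\mathfrak E)$.

From now on we fix $d$ and $m=2k$ and write $b=\widehat{1_\B}$. The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $d$ and $m$.

\begin{definition}
A \emph{pair} $(u,E)$ consists of a set with $|E|=1$ and a function with $|u|\le1_E$. Its \emph{deficit} at $q$ is
\[
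D_q(u)=\|b\|_q^q-\|\widehat u\|_q^q.
\]
A \emph{symmetry} replaces $(u,E)$ by $(e^{-iL}\cdot(u\circ T),\,T^{-1}E)$, where $L\in\mathfrak L$ and $T$ is affine and measure preserving.
\end{definition}

Symmetries preserve every $D_q$, as well as each term in the bracket in \eqref{stability}.

The argument has three steps. In \S\ref{even} we show that $\|u-1_\B\|_1^2\le CD_m(u)$ after a symmetry. This is weaker than \eqref{stability}, but it is exactly what is needed to absorb the remainder in a first order Taylor expansion. In \S\ref{taylorsec} we expand $\int|\widehat u|^m$ and find that its linear term is comparable to a quantity $W$ that controls the modulus and the phase together. In \S\ref{conclusion} we apply the same expansion to $\int(|\widehat u|^q-|\widehat u|^m)$ and obtain
\[
|D_q(u)-D_m(u)|\le C|q-m|\,D_m(u)
\]
for every pair. The theorem follows at once.

Several ingredients have earlier sources. The expansion about the ball, its kernel $K$, and the use of the slope of $K$ at $\partial\B$ come from \cite{christsets,christRS}, and from \cite{maldague} for complex functions. That stability for sets persists under a change of exponent is shown in \cite[\S8]{christsets}. Lemma \ref{character} is a relative of the results on approximate characters in \cite[Proposition 5.1]{christshao} and \cite{christyoung}. What matters here is that its bound is linear in the error. We get this from the classical device of smoothing a functional equation and differentiating it.

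\section{Distance to the maximizers for $q=m$.}\label{even}

We write $u^{*n}$ for the convolution of $n$ copies of $u$. The functions $1_\B^{*n}$ are nonnegative, radial and nonincreasing, since convolution preserves this class. They are continuous for $n\ge2$.

\subsection{The support.}
The following estimate is known from \cite{christsets}. We deduce it from Theorem \ref{RS} and the rearrangement inequality
\begin{equation}\label{BLL}
(\phi_1*\dots*\phi_n)(0)\le(\phi_1^\star*\dots*\phi_n^\star)(0),
\end{equation}
valid for nonnegative $\phi_j\in L^1\cap L^\infty$ \cite{BLL}.

\begin{lemma}\label{sets}
If $|E|=1$, then $D_m(1_E)\ge c\,\dist(E,\mathfrak E)^2$.
\end{lemma}

\begin{proof}
Let $\phi=1_E*1_E$, $\phi_0=1_\B*1_\B$ and $G=1_\B^{*(m-2)}$. The number $\|\widehat{1_E}\|_m^m$ is the value at $0$ of the convolution of $\phi$ with $k-2$ copies of $1_E$ and $k$ copies of $1_{-E}$. By \eqref{BLL} it is at most $\int\phi^\star G$, whereas $\|b\|_m^m=\int\phi_0G$. The sets $B_t=\{G>t\}$, $0<t<G(0)$, are centered balls, so the layer cake formula gives
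\[
D_m(1_E)\ge\int_0^{G(0)}\Big(\int_{B_t}\phi_0-\sup_{|A|=|B_t|}\int_A\phi\Big)\,dt.
\]
The integrand is nonnegative by \eqref{BLL} with $n=3$. Since $\widehat G=b^{m-2}\ge0$, the value $t_1$ of $G$ on $\partial\B$ is strictly less than $G(0)$. Fix $t_2\in(t_1,G(0))$. For $t_1<t<t_2$ we have $0<|B_{t_2}|\le|B_t|\le1$, so the integrand is at least $c\,\dist(E,\mathfrak E)^2$ by Theorem \ref{RS}.
\end{proof}

\subsection{Approximate characters.}

\begin{lemma}\label{character}
Let $u,v,\omega:\R^d\to\C$ satisfy $|u|\le1$, $|v|\le1$ and $|\omega|=1$, and set
\[
\epsilon=\iint_{\B\times\B}|\omega(x+y)-u(x)v(y)|\,dx\,dy.
\]
Then $\|u-e^{iL}\|_{L^1(\B)}\le C\epsilon$ for some $L\in\mathfrak L$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon\le\frac14$, since otherwise any $L$ will do. Fix a smooth $\chi$ supported in $\B$ with $0\le\chi\le1$ and $\int\chi=\frac12$. By Cauchy--Schwarz on $2\B$ and Plancherel's theorem,
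\[
\frac14\le\Big|\iint_{\B\times\B}u(x)v(y)\chi(y)\overline{\omega(x+y)}\,dx\,dy\Big|
\le\|(u1_\B)*(v\chi)\|_1\le2^{d/2}\|\widehat{v\chi}\|_\infty.
\]
Multiplying $u$, $v$ and $\omega$ by a common character does not change $\epsilon$. We may therefore assume that $a=\int v\chi$ satisfies $|a|\ge c$. Define a smooth function $F$ and a vector $\zeta\in\C^d$ by
\[
F(x)=\int\omega(x+y)\chi(y)\,dy,\qquad\zeta=-\frac1a\int v\nabla\chi.
\]
Then $|\zeta|\le C$, and
\begin{align*}
F(x)-au(x)&=\int\big[\omega(x+y)-u(x)v(y)\big]\chi(y)\,dy,\\
\nabla F(x)-a\zeta u(x)&=-\int\big[\omega(x+y)-u(x)v(y)\big]\nabla\chi(y)\,dy.
\end{align*}
Both right-hand sides are $O(\epsilon)$ in $L^1(\B)$. Hence so is
\[
\nabla(e^{-\zeta\cdot x}F)=e^{-\zeta\cdot x}(\nabla F-\zeta F).
\]
By the Poincar\'e inequality in $L^1(\B)$, the function $e^{-\zeta\cdot x}F$ is within $C\epsilon$ of a constant, which we write as $a\gamma$. It follows that $\|u-\gamma e^{\zeta\cdot x}\|_{L^1(\B)}\le C\epsilon$.

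Let $L(x)=\arg\gamma+(\Im\zeta)\cdot x$, with any value of $\arg\gamma$ if $\gamma=0$. Then
\[
|u-e^{iL}|\le|u-\gamma e^{\zeta\cdot x}|+\big||\gamma e^{\zeta\cdot x}|-1\big|\le2|u-\gamma e^{\zeta\cdot x}|+1-|u|.
\]
Finally, $\int_\B(1-|u|)\le\epsilon$, because $1-|u(x)|\le|\omega(x+y)-u(x)v(y)|$.
\end{proof}

\subsection{An $L^1$ estimate.}
We note that the infimum defining $\dist(E,\mathfrak E)$ is attained. Indeed, the ellipsoids of a minimizing sequence meet $E$, and hence some fixed large ball, in measure bounded below. Their shortest axes are thus bounded below. As their volume is fixed, their longest axes and their centers are bounded, and a subsequence converges.

\begin{proposition}\label{L1}
Every pair has $D_m(u)\ge0$, and can be transformed by a symmetry so that
\begin{equation}\label{normal}
|E\Delta\B|^2+\|u-1_\B\|_1^2\le CD_m(u).
\end{equation}
\end{proposition}

\begin{proof}
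After an affine change of variables, $|E\Delta\B|=\dist(E,\mathfrak E)$. Put $\rho=1_E^{*k}$, so that $|u^{*k}|\le\rho$. By Plancherel's theorem,
\[
D:=D_m(u)=D_m(1_E)+\int\big(\rho^2-|u^{*k}|^2\big).
\]
Both terms on the right are nonnegative, and Lemma \ref{sets} gives $|E\Delta\B|^2\le CD$.

Write $u^{*k}=|u^{*k}|\,\omega$ with $|\omega|=1$. On $(\R^d)^k$ let
\[
U=u(x_1)\cdots u(x_k),\qquad S=x_1+\dots+x_k.
\]
The map $S$ pushes the measures $1_{E^k}\,dx$ and $U\,dx$ forward to measures with densities $\rho$ and $u^{*k}$. Since $|U|\le1$,
\begin{align*}
\int_{E^k}|\omega(S)-U|^2\rho(S)\,dx&\le2\int_{E^k}\Big(1-\Re\big(U\overline{\omega(S)}\big)\Big)\rho(S)\,dx\\
&=2\int\big(\rho-|u^{*k}|\big)\rho\le2D.
\end{align*}
For the same reason, $\rho(S)>0$ a.e.\ on $E^k$, and $\int_{(E\cap\B)^k}\rho(S)^{-1}dx\le|k\B|=k^d$. Apply Cauchy--Schwarz on $(E\cap\B)^k$. On the rest of $\B^k$, which has measure at most $k|\B\setminus E|$, we have $U=0$. Thus
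\[
\int_{\B^k}|\omega(S)-U|\,dx\le(2k^dD)^{1/2}+k|\B\setminus E|\le CD^{1/2}.
\]
If $k>2$, fix $x_3,\dots,x_k\in\B$ for which the integral in $(x_1,x_2)$ is at most $CD^{1/2}$. Apply Lemma \ref{character} to the functions
\[
u,\qquad u(x_3)\cdots u(x_k)\,u,\qquad\omega(\,\cdot+x_3+\dots+x_k),
\]
or simply to $u,u,\omega$ if $k=2$. We obtain $L\in\mathfrak L$ with
\[
\|e^{-iL}u-1_\B\|_1\le\|u-e^{iL}\|_{L^1(\B)}+|E\setminus\B|\le CD^{1/2}.\qedhere
\]
\end{proof}

\section{A first order expansion of $\int\psi(|\widehat u|)$.}\label{taylorsec}

The function $b$ is real and radial, and it obeys the classical bound $|b(\xi)|\le C(1+|\xi|)^{-(d+1)/2}$. With $s=4-\frac1{d+1}\in(3,4)$, it follows that
\begin{equation}\label{decay}
|b|^{s-2}\in L^1(\R^d)\qquad\text{and}\qquad(1+|\xi|)|b|^{s-1}\in L^1(\R^d).
\end{equation}
Let $w(x)=\min(1,\dist(x,\partial\B))$. For a pair $(u,E)$, set
\[
h=u-1_\B,\qquad W=\int_E(1-\Re u)+\int_{E\Delta\B}w.
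\]
The two lemmas of this section hold for every pair, whether or not $h$ is small.

\begin{lemma}\label{taylor}
Let $\psi\in C^2([0,1])$ be real, with $\psi(0)=\psi'(0)=0$ and $|\psi''(t)|\le Mt^{s-2}$. Define $K$ by $\widehat K=\psi'(|b|)\sgn b$. Then $K$ is real, radial and $C^1$. If $\kappa$ denotes its value on $\partial\B$, then
\begin{multline}\label{expansion}
\int\big[\psi(|b|)-\psi(|\widehat u|)\big]\\
=\int_EK\,(1-\Re u)+\int(K-\kappa)(1_\B-1_E)+O(M\|h\|_1^2).
\end{multline}
Moreover, the left side has absolute value at most $CM(W+\|h\|_1^2)$.
\end{lemma}

\begin{proof}
The function $\widehat K$ is real and radial, and $|\widehat K|\le M|b|^{s-1}$. By \eqref{decay}, $K$ is real, radial and $C^1$, with $|K|+|\nabla K|\le CM$. In particular $|K-\kappa|\le CMw$, so the last assertion follows from \eqref{expansion}.

Both $b$ and $\widehat u=b+\widehat h$ take values in the closed unit disc. There the Hessian of $z\mapsto\psi(|z|)$ has eigenvalues $\psi''(|z|)$ and $\psi'(|z|)/|z|$, each at most $M|z|^{s-2}$ in absolute value. Taylor's theorem therefore gives the pointwise bound
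\[
\big|\psi(|\widehat u|)-\psi(|b|)-\widehat K\,\Re\widehat h\big|\le CM\big(|b|^{s-2}|\widehat h|^2+|\widehat h|^s\big).
\]
Since $\|\widehat h\|_\infty\le\|h\|_1\le2$, $|h|\le2$ and $s>3$, we have
\[
\int|b|^{s-2}|\widehat h|^2\le C\|h\|_1^2,\qquad
\int|\widehat h|^s\le\|h\|_1^{s-2}\|h\|_2^2\le2\|h\|_1^{s-1}\le C\|h\|_1^2.
\]
By Fubini's theorem, the linear term is
\[
-\int\widehat K\,\Re\widehat h=-\int K\,\Re h=\int_EK\,(1-\Re u)+\int K\,(1_\B-1_E).
\]
Because $|E|=|\B|$, we may replace $K$ by $K-\kappa$ in the last integral.
\end{proof}

For $\psi(t)=t^m$ the linear term also bounds $W$ from above.

\begin{lemma}\label{coercive}
Every pair satisfies $W\le C\big(D_m(u)+\|h\|_1^2\big)$.
\end{lemma}

\begin{proof}
Take $\psi(t)=t^m$ in Lemma \ref{taylor}. Then $K=m\,1_\B^{*(m-1)}$, which is nonnegative and radially nonincreasing. By the divergence theorem,
\[
\int_{\partial\B}\partial_\nu e^{2\pi ix\cdot\xi}\,d\sigma(x)=-4\pi^2|\xi|^2b(\xi),
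\]
where $\partial_\nu$ is the outward normal derivative. Integrating against $\widehat K=mb^{m-1}$, as \eqref{decay} permits, we get
\[
\int_{\partial\B}\partial_\nu K\,d\sigma=-4\pi^2m\int|\xi|^2b^m<0.
\]
So the radial derivative of $K$ at $\partial\B$ is strictly negative. Together with the monotonicity and nonnegativity of $K$, this shows that $|K-\kappa|\ge cw$ and $\kappa>0$.

Since $K-\kappa$ is nonnegative on $\B$ and nonpositive elsewhere, \eqref{expansion} gives
\[
\Lambda:=\int_EK\,(1-\Re u)+\int_{E\Delta\B}|K-\kappa|\le D_m(u)+C\|h\|_1^2.
\]
Both integrals are nonnegative, so $\int_{E\Delta\B}w\le C\Lambda$. On $E$ we have $\kappa\le K+|K-\kappa|1_{E\Delta\B}$. Multiplying by $1-\Re u\in[0,2]$ and integrating yields $\kappa\int_E(1-\Re u)\le2\Lambda$. Hence $W\le C\Lambda$.
\end{proof}

\section{Comparison of $D_q$ with $D_m$, and proof of the theorem.}\label{conclusion}

By Proposition \ref{L1} and Lemma \ref{coercive}, every pair can be transformed by a symmetry so that
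\begin{equation}\label{key}
W+\|h\|_1^2+|E\Delta\B|^2\le CD_m(u).
\end{equation}

\begin{proposition}\label{compare}
If $|q-m|\le\frac1{2(d+1)}$, then every pair satisfies
\[
|D_q(u)-D_m(u)|\le C|q-m|\,D_m(u).
\]
\end{proposition}

\begin{proof}
Both sides are invariant under symmetries, so we may assume \eqref{key}. Let $\psi(t)=t^q-t^m$. Every $r$ between $m$ and $q$ satisfies $r-s\ge\frac1{2(d+1)}$, so $t^{r-s}(1+|\log t|)\le C$ for $0<t\le1$. Therefore
\[
|\psi''(t)|=\Big|\int_m^q\partial_r\big[r(r-1)t^{r-2}\big]\,dr\Big|\le C|q-m|\,t^{s-2}.
\]
Thus Lemma \ref{taylor} applies with $M=C|q-m|$. The left side of \eqref{expansion} is $D_q(u)-D_m(u)$, so
\[
|D_q(u)-D_m(u)|\le C|q-m|\big(W+\|h\|_1^2\big)\le C|q-m|\,D_m(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ratio $\|\widehat u\|_q/|E|^{1/p}$ is dilation invariant, so it suffices to consider $|E|=1$. By Proposition \ref{compare}, there is $\delta>0$ such that
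\[
D_q(u)\ge\tfrac12D_m(u)\ge0
\]
for all pairs whenever $|q-m|\le\delta$. Hence $\mathbf B_{q,d}=\|b\|_q=\mathbf A_{q,d}$, and $D_q(u)=\mathbf B_{q,d}^q-\|\widehat u\|_q^q$.

If $D_q(u)=0$, then $D_m(u)=0$, and \eqref{normal} shows that $u=1_\B$ after a symmetry. That is, $u=e^{iL}1_{\mathcal E}$ with $L\in\mathfrak L$, $\mathcal E\in\mathfrak E$ and $|\mathcal E|=1$. Conversely, every such function has deficit zero. This proves (i).

For (ii) we may again assume \eqref{key}. On $E$ we have $\Re u=f\cos g$, so $1-f\le1-\Re u$ and
\[
|e^{ig}-1|^2=2(1-\Re u)-2(1-f)\cos g\le4(1-\Re u).
\]
The bracket in \eqref{stability} is therefore at most
\[
5W+|E\Delta\B|^2\le CD_m(u)\le2CD_q(u).\qedhere
\]
\end{proof}

\end{document}
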